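\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\mathrm{Aut}}

\title{The kernel of the theta operator mod $p$ in minimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that, up to singular forms, the mod $p$ kernel of a theta operator on level one Siegel modular forms of the smallest possible weight consists of linear combinations of theta series. For $p\ge 2n+3$, and in most cases for $p\ge n+3$, its dimension in even degree $n$ is a class number. We also extend the two existence theorems of B\"ocherer, Kodama and Nagaoka to all primes $p\ge5$.
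\end{abstract}

\section{Introduction}

Modulo a prime $p$, the kernel of Ramanujan's operator $q\,d/dq$ on elliptic modular forms consists of the $p$-th powers. In degree $n\ge2$ one has the operators
$$\Theta^{[r]}:\ \sum_Ta(T)q^T\longmapsto\sum_TT^{[r]}a(T)q^T\qquad(1\le r\le n),$$
where $q^T=\exp(2\pi i\,\mathrm{tr}(TZ))$ and $T^{[r]}$ is the matrix of minors of size $r$. Their kernels are more interesting. Fix an odd prime $p$ and $1\le d\le n$. Let $V_k^{n,d}$ be the kernel of $\Theta^{[n-d+1]}$ on the reductions mod $p$ of level one forms of degree $n$ and weight $k$. Put
$$k(n,d):=\frac n2+d\cdot\frac{p-1}2,$$
and let $\G(n,d)$ be the set of classes of even positive definite lattices of rank $n$, level $p$ and determinant $p^d$.

Using the theta series of these lattices, B\"ocherer, Kodama and Nagaoka \cite[Theorems 4.1, 4.2]{BKN} proved $V^{n,d}_{k(n,d)}\ne0$ in two cases:
\begin{itemize}
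\item $d=1$, $4\mid n+p-1$ and $p\ge2n+3$;
\item $d=2$, $4\mid n$ and $p\ge n+3$ (or $p\ge n$, if $p\equiv1\bmod4$).
\end{itemize}
Nagaoka's Eisenstein series \cite{Na} give the first case for $p>n+3$. Such constructions bound the kernel from below only.

Our main result is the converse (Theorem \ref{main}). For all $n$, $d$ and odd $p$, the kernel contains only singular forms in weights below $k(n,d)$. In weight $k(n,d)$ its elements agree, at all $T>0$, with combinations of theta series from $\G(n,d)$. Together with new constructions this gives, for even $n$,
\begin{equation}\label{dimf}
\dim V^{n,d}_{k(n,d)}=\#\G(n,d).
\end{equation}
We prove (\ref{dimf}) for all $p\ge n+3$, except when $d=1$, $k(n,1)\equiv2\bmod4$ and $p$ is an irregular prime below $2n+3$. In that case we prove only ``$\le$'' in general. The first pair left open is $(n,p)=(24,37)$.

We also remove the dependence of $p$ on $n$ from both existence theorems (Theorem \ref{exist}). Finally, we extend the construction with a harmonic polynomial to all $d$ and to primes $p\equiv1\bmod4$, as expected in \cite[Remark 5.3]{BKN}, under the conditions of Theorem \ref{harm}.

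We build on several earlier ideas. Skoruppa \cite{Sk} obtained level one forms of degree one by realizing a lattice as the fixed lattice of an automorphism of $p$-power order. Schulze-Pillot \cite{SP} used such automorphisms to find elements of the kernel. B\"ocherer, Kikuta and Takemori \cite{BKT} restricted the weights in the kernel by applying a theorem of Katz to Fourier--Jacobi coefficients of index prime to $p$; we need indices divisible by $p$ as well. The closest structure theorem is due to B\"ocherer and Kikuta \cite{BK2}, following Freitag. It concerns mod $p$ singular forms of rank $r$ and degree at least $2r$, and it determines the level of the theta series for $r=2$. We do not assume that our forms extend to higher degree.

\section{Preliminaries}

\subsection{Lattices and theta series}\label{lat}

Lattices are positive definite unless stated otherwise, and $Q(x)=\frac12(x,x)$. For a tuple $x=(x_1,\dots,x_n)$, $Q(x)$ is half the Gram matrix. We write $\Lambda_n$ for the set of half-integral matrices and $\vartheta^n_L=\sum_{x\in L^n}q^{Q(x)}$. An even lattice $L$ has discriminant form $D(L)=L^\sharp/L$. If $p^{a_1}\le\dots\le p^{a_m}$ are the $p$-parts of the elementary divisors of its Gram matrix, we call $(a_1,\dots,a_m)$ the \emph{type} of $L$ and put
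$$w(L):=\tfrac12(p^{a_1}+\dots+p^{a_m}).$$
Thus $w(L)=k(n,d)$ on $\G(n,d)$. By \cite[\S4]{BKN}, $\G(n,1)\neq\emptyset$ if $4\mid n+p-1$, and $\G(n,2)\ne\emptyset$ if $4\mid n$.

Let $A$ be the root lattice $A_{p-1}$. The cyclic shift $\sigma$ of the coordinates has order $p$, fixes no nonzero vector, and acts trivially on $D(A)\cong\F_p$. In each positive dimension there are two nondegenerate quadratic spaces over $\F_p$. Their Gauss sums are opposite, and multiplying one diagonal entry by a nonresidue interchanges them. Milgram's formula therefore shows that, for $L\in\G(n,d)$,
\begin{equation}\label{milg}
k(n,d)\text{ is even},\qquad D(L)\cong-D(A)^d\iff4\mid k(n,d).
\end{equation}
We write $A(\ell)$ for $A$ with the form $\ell Q$.

\subsection{Siegel modular forms}

Let $\widetilde M_k(\Gamma^n)$ be the space of reductions of level one forms with coefficients in $\Z_{(p)}$. We identify $T>0$ with the lattice of Gram matrix $2T$, and write $a(L)$ accordingly. A form lies in $V^{n,d}_k$ if and only if $a(T)\ne0$ implies that $T$ has rank at most $n-d$ over $\F_p$. It is \emph{singular} if $a(T)=0$ for all $T>0$.

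For an even lattice $M$ of rank $n-1$, the Fourier--Jacobi coefficient of index $M$ has the expansion
$$\phi_M(\tau,z)=\sum_{x\in M^\sharp}h_x(\tau)\,q^{Q(x)}\exp(2\pi i(x,z)).$$
The coefficient of $q^e$ in $h_x$ is $a(T)$, where $T$ belongs to a basis of $M$ and the vector $x+y$ with $y\perp M$, $Q(y)=e$. In particular $\det2T=2e\det M$. In characteristic zero, $(h_x)_{x\in D(M)}$ transforms in weight $k-\frac{n-1}2$ under the dual Weil representation of $D(M)$.

\subsection{Traces}

Let $P$ be $1$ or the determinant of the projection of $x$ to a fixed $n$-dimensional subspace, and put $\nu=0$ or $1$ accordingly.

\begin{Lem}\label{trace}
Let $M$ be an even lattice of rank $m$, odd prime level $\ell$ and determinant $\ell^{2t}$. Put $\varepsilon=(-1)^{m/4}$ and $c_s=\prod_{i=s+1}^n(1+\varepsilon\ell^{t-i})$. Let $s(x)$ be the dimension of the span of the tuple $x$ in $D(M)$. Then
$$F_{M,P}:=\sum_{x\in(M^\sharp)^n,\ Q(x)\in\Lambda_n}c_{s(x)}P(x)q^{Q(x)}\in M_{\frac m2+\nu}(\Gamma^n).$$
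\end{Lem}

\begin{proof}
We take the trace to level one of the theta series of $(M,P)$, using \cite[\S\S2.2, 2.5]{BKN}. At the cusp $\omega_j$ this series is $\varepsilon^j\ell^{-tj}$ times the series in which $j$ of the vectors run over $M^\sharp$. The $j$-th Bruhat cell keeps the terms with $Q(x)\in\Lambda_n$, multiplies by $\ell^{j(j+1)/2}$, and sums over the subspaces of codimension $j$ in $\F_\ell^n$. A tuple $x$ occurs for the subspaces contained in the kernel of $x:\F_\ell^n\to D(M)$. By the Gaussian binomial theorem, its total multiplicity for $s=s(x)$ is
$$\sum_{j=s}^n\varepsilon^j\ell^{\frac{j(j+1)}2-tj}\binom{n-s}{j-s}_{\!\ell}=c_s\prod_{i=1}^n\varepsilon\ell^{i-t}.\qedhere$$
\end{proof}

For unimodular $M$ we let $F_{M,P}$ be the usual theta series and put $c_0=1$.

\subsection{Eisenstein series}

Let $n$ and $k$ be even, $g\ge n$ and $k\ge\frac g2+2$. The Eisenstein series of degree $g$ and weight $k$, defined by Hecke summation, is holomorphic and has the same coefficient formula as in the convergent range \cite{Sh,We,ACIKY}. We normalize it to a form $\mathcal E^g$ whose coefficient at $T\perp0$, for $T>0$ of size $r$, is
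$$b(T)=2^{[\frac{r+1}2]-\frac n2}\,\frac{Z_n}{Z_r}\,L_T\prod_\ell F_\ell(T,\ell^{k-r-1}),\qquad Z_r=\prod_{i=1}^{[r/2]}\zeta(1+2i-2k).$$
Here $L_T=1$ for odd $r$. For even $r$, $L_T=L(1+\frac r2-k,\chi_T)$, where $\chi_T$ is the primitive character attached to $(-1)^{r/2}\det2T$.

By Kitaoka's formula \cite{Ki}, the polynomial part of the Siegel series is
$$F_\ell(T,X)=\sum_{T'}(\ell^{r+1}X^2)^{\nu_\ell([T':T])}G(T',X).$$
The sum is over the even overlattices of $\ell$-power index, and $G$ is a product of factors $1\pm\ell^jX$ with $j\ge r/2$. If $T'$ is unimodular at $\ell$, then $G=1$. Otherwise, for even $r$, $1-\chi_T(\ell)\ell^{r/2}X$ divides $G$. We use the following facts.
\begin{itemize}
\item[(E1)] If $k>\frac r2+1$, then $F_p(T,p^{k-r-1})\equiv1\bmod p$.
\item[(E2)] If $r$ is even and $\chi_T=1$, then $\prod_\ell F_\ell(T,\ell^{-r/2-1})$ is the number of even unimodular overlattices of $T$.
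\item[(E3)] For $j\ge2$ and primitive $\chi$ with $\chi^2=1$, $L(1-j,\chi)$ is $p$-integral, unless $j=m\frac{p-1}2$ and $\chi$ is the primitive character attached to $(\frac{\cdot}{p})^m$. In that case its valuation is $-1-\nu_p(j)$.
\end{itemize}
(E1) is immediate from the formula, and (E3) is classical \cite{Ca}. For (E2), write $\nu_\ell(\det 2T)=2f$. The formula shows that $F_\ell(T,\ell^{-r/2})$ is $\ell^f$ times the number of local unimodular overlattices. The functional equation \cite{Kat} gives $F_\ell(T,\ell^{-r/2-1})=\ell^{-f}F_\ell(T,\ell^{-r/2})$.

\subsection{Elliptic modular forms mod $p$}

Let $\OO$ be the valuation ring, at a place above $p$, of the field generated by the roots of unity of order prime to $p$. Put $\F=\OO/p\OO$. For $\kappa\in\frac12\Z$, let $\mathcal M_\kappa$ consist of the weakly holomorphic forms of weight $\kappa$ with coefficients in $\OO$ on the groups $\Gamma(N)$, $4\mid N$, $p\nmid N$. In half-integral weight we use the multiplier of $\theta_0=\sum q^{m^2}$, and matrices act through metaplectic lifts. We need the $q$-expansion principle in the following form.
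\begin{itemize}
\item[(Q)] If a weakly holomorphic form $f$ on $\Gamma(Np^a)$ has coefficients in $\OO$, then so has $f|\gamma$ for every $\gamma\in\Gamma(p^a)$.
\end{itemize}
After replacing $\tau$ by $p^a\tau$, and multiplying by $\theta_0$ if necessary, this is the principle for $\Gamma(N)\cap\Gamma_1(p^{2a})$ in its $\mu_{p^{2a}}$-model; see \cite{K1}.

Thus $GL_2^+(\Z_{(p)})$ acts on the reductions of $\mathcal M_\kappa$. Let $W_\kappa$ be the stable subspace of those $g$ for which no $g|\gamma$ has negative exponents. For integral $\kappa$ it is the space of Katz's modular forms over $\F$ of all levels prime to $p$.

\begin{Lem}\label{katz}
Suppose that all exponents of $0\ne h\in W_\kappa$ lie in $p^a\Z_{(p)}$. Then $h=g^{p^a}$ with $g\in W_\lambda$ and
$$\kappa=p^a\lambda+r(p-1),\qquad r\in\Z_{\ge0}.$$
Here $\lambda\ge0$, and $\lambda>0$ unless $h$ is constant. In particular, every nonzero element of $W_{1/2}$ or $W_{p-1/2}$ has an exponent which is a $p$-unit.
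\end{Lem}

\begin{proof}
By Katz \cite{K2}, a form of integral weight killed by $q\,d/dq$ is a $p$-th power times a power of the Hasse invariant. This is the case $a=1$. For $\kappa\notin\Z$ apply it to $h\theta_0^p$ and divide the $p$-th root by $\theta_0$; the quotient $g$ lies in $W_\lambda$ because $(g|\gamma)^p=h|\gamma$. Now iterate. The assertions on $\lambda$ follow by considering $g^2$.
\end{proof}

\begin{Lem}\label{diag}
Let $M$ be an even lattice with an orthogonal basis, and let $y\in M\otimes\Z_{(p)}$. Then $\sum_{x\in y+M}q^{Q(x)}\equiv u\bmod p$ for some $u\in\mathcal M_{w(M)}$ with $u^{-1}\in\mathcal M_{-w(M)}$.
\end{Lem}

\begin{proof}
The series equals $\prod_i\theta_i(p^{a_i}\tau)$, where $\theta_i=\sum_{x\in y_i+\Z}q^{t_ix^2}$ and $p\nmid t_i$. Take $u=\prod\theta_i^{p^{a_i}}$. Each $\theta_i$ has leading coefficient $1$ or $2$, and by the triple product formula it has no zeros.
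\end{proof}

\section{Strong constructions}

\begin{Thm}\label{lift}
Let $L\in\G(n,d)$ and $k=k(n,d)$. The reduction of $\vartheta_L^n$ lies in $V^{n,d}_k$ in each of the following cases:
\begin{itemize}
\item[(a)] $4\mid k$;
\item[(b)] $p\ge2n+3$;
\item[(c)] $p\ge n+3$ and $d\ge2$;
\item[(d)] $p\ge n+3$, $d=1$, and $p$ divides none of the Bernoulli numbers $B_{p-3},B_{p-5},\dots,B_{p-1-n}$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{exist}
(i) If $4\mid n+p-1$ and $p\ge5$, then $V^{n,1}_{k(n,1)}\ne0$.

(ii) If $4\mid n$, then $V^{n,2}_{k(n,2)}\ne0$ for every odd prime $p$.
\end{Thm}

\begin{Rem}
Since $M_2(\Gamma^2)=0$, part (i) fails for $p=3$, $n=2$. The same example shows that Theorem \ref{lift} needs some hypothesis.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{lift}]
Every matrix represented by $L$ has rank at most $n-d$ over $\F_p$. So it suffices to find a congruent level one form of weight $k$.

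(a), (b). Put $\ell=1$ if $4\mid k$. Otherwise let $\ell$ be an odd prime which is a primitive root mod $p$. By (\ref{milg}), the $p$-part of the discriminant form of $K=A^{d-1}\perp A(\ell)$ is isomorphic to $-D(L)$. Gluing along an isomorphism gives an even lattice $M\supset L\perp K$ of rank $2k$, level $\ell$ and determinant $\ell^{p-1}$. The action of $\sigma$ on all summands of $K$ preserves $M$, and its fixed vectors in $M^\sharp$ form $L$. Counting orbits gives $F_{M,1}\equiv c_0\vartheta^n_L$. If $\ell>1$, the factors of $c_0$ are $1\pm\ell^j$ with $0<j<\frac{p-1}2$, so $c_0$ is a $p$-unit.

(c). The space $D(L)$ contains $-D(A)^{d-2}$. Gluing $A^{d-2}$ along this subspace gives a lattice $L_1$ of level $p$, determinant $p^2$ and rank $2k-2(p-1)$ with $\vartheta^n_{L_1}\equiv\vartheta^n_L$. The lattice $B=A^\sharp(p)$ is even of level $p$ and determinant $p^{p-2}$. For $M=L_1\perp B\perp B$ we have $t=p-1>n$, so all $c_s\equiv1$. The action of $\sigma$ on $B\perp B$ gives
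$$F_{M,1}\equiv\sum_{x\in(L_1^\sharp)^n,\ Q(x)\in\Lambda_n}q^{Q(x)}.$$
If $D(L_1)$ is anisotropic, this is $\vartheta^n_{L_1}$. Otherwise it is $\vartheta^n_{U_1}+\vartheta^n_{U_2}-\vartheta^n_{L_1}$, where $U_1,U_2$ are the unimodular overlattices of $L_1$. The same argument with $U_i\perp B\perp B$, where $t=p-2>n$, lifts $\vartheta^n_{U_i}$ to weight $k$.

(d). As $k$ and $n$ are even, $k\ge n+2$, so $\mathcal E^{2n}$ exists. By (E1), (E3) and the hypothesis, its coefficients of rank greater than $n$ are $p$-integral, while $\nu_p(b(L))=-1$. Restrict $p\mathcal E^{2n}$ to $\mathbb H_n\times\mathbb H_n$ and take the coefficient at $L$ in the second variable. The result lies in $M_k(\Gamma^n)$, and only matrices of rank $n$ contribute to it mod $p$. They correspond to tuples $x$ in $L\otimes\Q$ which together with $L$ generate an even lattice. Since $L$ is maximal, this means $x\in L^n$. So the result is congruent to $p\,b(L)\vartheta^n_L$.
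\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Suppose that $F\in M_k(\Gamma^n)$ has rational coefficients, and that one of them has smaller valuation than every $a(T)$ with $p\nmid\det2T$. Then a multiple of $F$ reduces to a nonzero element of $V_k^{n,1}$. We call such an $F$ \emph{suitable}.

(i) This is Nagaoka's argument \cite{Na}, carried beyond the range of convergence. We have $k\ge\frac n2+2$. By (E3), $b(T)$ is $p$-integral if $p\nmid\det2T$, and has valuation $-1$ on $\G(n,1)$. So $\mathcal E^n$ is suitable.

(ii) Let $k=\frac n2+p-1$. We first note that $V^{n,1}_k=V^{n,2}_k$. Indeed, a matrix of rank $n-1$ over $\F_p$ is equivalent to one with a principal block $M$ of size $n-1$ and determinant prime to $p$. For a form in $V_k^{n,1}$, the corresponding $h_x$ lie in $W_{p-1/2}$ and have all exponents divisible by $p$. They vanish by Lemma \ref{katz}. So it suffices to find a suitable form.

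Let $u(T)$ be the number of even unimodular overlattices of $T$. For $T>0$ of size $n$, (E1)--(E3) give
\begin{equation}\label{bT}
\frac{b(T)}{\zeta(2-p)}\equiv\begin{cases}u(T)&\text{if }p\nmid\det2T,\\1&\text{if }T\in\G(n,2)\end{cases}\pmod p.
\end{equation}
If $n\equiv4\bmod8$, then $u=0$ and $\mathcal E^n$ is suitable. By Theorem \ref{lift}(a), (c) we may now assume $8\mid n$ and $p<n$.

\emph{The case $p\le23$.} These primes are regular. For $r=n-p+1$, Kummer's congruences and (E3) give $\nu_p(Z_n/Z_r)=-1$. Hence $\nu_p(b(T))\le-2$ for $T\in\G(r,1)$, and $\mathcal E^n$ is suitable by (\ref{bT}).

\emph{The case $p\ge29$.} We first construct $L\in\G(n,2)$ such that the reduction of $\vartheta^1_L$ is not in $\widetilde M_{n/2}(\Gamma^1)$. Consider $A_3\perp D_5\subset E_8$. The $200$ roots outside $D_5$ project to $13$ pairs of vectors in $A_3^\sharp$, all nonzero mod $p$. Each pair is orthogonal to at most two of the $p+1$ isotropic lines in $A_3/pA_3$. Choose an isotropic $v$ orthogonal to none of them, and put $L_8=\{x\in E_8:(x,v)\equiv0\bmod p\}$. Then $L_8\in\G(8,2)$ has $40$ roots, so $\vartheta^1_{L_8}\not\equiv E_4$.

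Put $L=L_8\perp E_8^{n/8-1}$. By Theorem \ref{lift}, $\vartheta^1_{L_8}$ is given mod $p$ by a polynomial $R\in\F_p[E_4,E_6]$ of weight $p+3$. If $\vartheta^1_L$ reduced into weight $n/2$, the Hasse invariant would divide $RE_4^{n/8-1}$. Being squarefree \cite{Sw}, it would divide $RE_4$, with a quotient of weight $8$. This would force $\vartheta^1_{L_8}\equiv E_4$. So $L$ has the required property.

Write the restriction of $\mathcal E^{n+1}/\zeta(2-p)$ to $\mathbb H_n\times\mathbb H_1$ as $\sum_TG_T(\tau)q^T$. The coefficients of rank $n+1$ vanish mod $p$. Those of rank $n$ in $G_T$, for $T>0$, are indexed by the $y\in T^\sharp$ with $Q(y)\in\Z$, and equal $b(T+\Z y)/\zeta(2-p)$. By (\ref{bT}),
$$G_T\equiv\sum_{U\supset T}\vartheta^1_U\quad(p\nmid\det2T),\qquad G_L\equiv\sum_{U\supset L}\vartheta^1_U-\vartheta^1_L,$$
where $U$ runs over even unimodular overlattices; $L$ has two. Choose a finite integral combination $\lambda$ of Fourier coefficients which vanishes mod $p$ on $\widetilde M_{n/2}(\Gamma^1)$ but not on $\vartheta^1_L$. Then $\sum_T\lambda(G_T)q^T$ is suitable.
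\end{proof}

\section{Strong construction with harmonic polynomial}

For $L$ of rank $n$ put $\vartheta^n_{L,\det}=\sum_{x\in L^n}\det(x)q^{Q(x)}$, the determinant being taken in a basis of $L$.

\begin{Thm}\label{harm}
Let $p\ge7$, $L\in\G(n,d)$ and $k=k(n,d)$. Assume that $4\mid k+p-1$ or $p\ge2n+3$. Then $\vartheta^n_{L,\det}$ is congruent mod $p$ to a cusp form in $S_{k+p}(\Gamma^n)$.
\end{Thm}

\begin{Rem}
For $d=1$ and $p\equiv3\bmod4$ this is \cite[Theorem 5.2]{BKN}, which is stated without a lower bound on $p$. When $4\mid k$, the proof there uses a nonresidue $\ell$ with $p\nmid\prod_{i\le n}(1+\ell^i)$. Such an $\ell$ exists only for $p\ge2n+3$.
\end{Rem}

\begin{proof}
Put $\ell=1$ if $4\mid k+p-1$, and otherwise let $\ell$ be an odd prime which is a primitive root mod $p$. Let $K=A^{d+1}\perp A(\ell)$. The $p$-part of $D(K)$ is $\F_p^{d+2}$ with a diagonal form.

This space has an isotropic vector $v$ with no zero coordinate. In three variables, the conic has $p+1>6$ points and at most six lie on coordinate lines. In general, replace the last $d$ variables by the multiples of an anisotropic vector with no zero coordinate.

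By \S\ref{lat}, $v^\perp/v\cong-D(L)$. Gluing along the resulting map $v^\perp\to D(L)$ gives an even lattice $M\supset L\perp K$ of level $\ell$ and determinant $\ell^{p-1}$. Let $P$ be the determinant of the projection to $L\otimes\Q$. Then $F_{M,P}$ has weight $k+p$. It is cuspidal, since $P(x)\ne0$ implies $Q(x)>0$.

The group $\langle\sigma\rangle^{d+2}$ preserves $M$ and $P$. Suppose that the projection of $x\in(M^\sharp)^n$ spans a subspace of dimension $s$ in $D(L)$. Then $P(x)\in p^{-s}\Z$, and the image of $x$ in $v^\perp$ spans a subspace of dimension at least $s$. The vectors of $v^\perp$ supported on $j\geq1$ given coordinates form a space of dimension $j-1$. So if $s>0$, then $x$ has nonzero components in at least $s+1$ summands of $K$, and the length of its orbit is divisible by $p^{s+1}$. Hence only the fixed tuples contribute mod $p$, and $F_{M,P}\equiv c_0\vartheta^n_{L,\det}$. As before, $c_0$ is a $p$-unit.
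\end{proof}

\section{The mod $p$ kernel in minimal weight}

\subsection{Statements}

\begin{Thm}\label{main}
Let $p$ be any odd prime, $n\ge2$, $1\le d\le n$, and let $F=\sum a(T)q^T\in V^{n,d}_k$.

(i) If $F$ is not singular, then $k\ge k(n,d)$.

(ii) If $k=k(n,d)$, then for every $T>0$
$$a(T)=\sum_{L\supset T}a(L),$$
where $L$ runs over the even overlattices of $T$ of level $p$ and determinant $p^d$.
\end{Thm}

\begin{Cor}\label{basis}
Let $n$ be even, $p\ge n+3$ and $k=k(n,d)$. Every $F\in V^{n,d}_k$ satisfies
$$F\equiv\sum_{L\in\G(n,d)}\frac{a(L)}{\#\Aut(L)}\,\vartheta^n_L\pmod p.$$
In particular $V^{n,d}_k=0$ for odd $k$. Under any of the conditions (a)--(d) of Theorem \ref{lift}, the $\vartheta_L^n$ reduce to a basis of $V^{n,d}_k$, and (\ref{dimf}) holds.
\end{Cor}

The proof reduces the problem to the following auxiliary statement, which we prove in Section \ref{half}.

\begin{Prop}\label{least}
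Let $U\ne0$ be a finite-dimensional $SL_2(\Z)$-stable subspace of $W_{1/2}$. Let $e$ be the smallest $p$-unit which occurs as an exponent in $U$. Then $1/(4e)\in\Z$.
\end{Prop}

\subsection{Fourier--Jacobi coefficients}

Consider a series $\Phi=\sum a(T)q^T$ over $\F_p$, with $T\geq0$ of rank at least $n-1$ and $a({}^tUTU)=\det(U)^ka(T)$ for $U\in GL_n(\Z)$. We call $\Phi$ \emph{admissible of weight $k$} if the following holds for every even lattice $M$ of rank $n-1$.
\begin{itemize}
\item[(A1)] $\phi_M$ is the reduction of a Jacobi form of weight $k$ for $\Gamma_1(p)$ with coefficients in $\Z_{(p)}$.
\item[(A2)] If $C$ is a coset of a sublattice of index prime to $p$ in $M^\sharp$, then $\sum_{x\in C}h_xq^{Q(x)}$ is the reduction of an element of $\mathcal M_k$.
\end{itemize}
Elements of $\widetilde M_k(\Gamma^n)$ are admissible, because the series in (A2) is a combination of values $\phi_M(\tau,z)$ with $z\in M\otimes\Z_{(p)}$.

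For $L\in\G(n,d)$, the series $\vartheta^n_L/\#\Aut(L)$ is admissible of weight $k(n,d)$, even if $p\mid\#\Aut(L)$. Indeed, $\Aut(L)$ acts on the isometric embeddings $\iota:M\to L$ with stabilizers of order at most $2$. So $\phi_M$ is a $\frac12\Z$-combination of the series $\sum_{y\in L}q^{Q(y)}\exp(2\pi i(y,\iota z))$. Multiplication by $(\vartheta^1_A)^d\equiv1$ gives (A1). For (A2), split the sum over $y$ into cosets of a sublattice of index prime to $p$ with an orthogonal basis, and use Lemma \ref{diag}.

\begin{Prop}\label{key}
Let $\Phi$ be admissible of weight $k$ and not singular. Among the lattices of rank $n$ with nonzero coefficient, let $(a_1,\dots,a_n)$ be the lexicographically smallest type, and let $L$ have the smallest determinant within that type. Then
$$k=w(L)+\tfrac j2\,p^{a_n}+r(p-1)\qquad\text{with integers }j,r\ge0.$$
If $k=w(L)$, then $\det L$ is a power of $p$.
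\end{Prop}

\begin{proof}
\emph{Choice of the index.} Fix a prime $\ell_0\nmid2p\det L$ modulo which $L$ is isotropic. For primitive $v\in L^\sharp$, the lattice $M=L\cap v^\perp$ has determinant $2Q(v)\det L$, and $L$ occurs in $\phi_M$ with exponent $1/(4Q(v))$. By congruence conditions on $v$ at $p$ and $\ell_0$ we arrange that $M$ has type $(a_1,\dots,a_{n-1})$ and $\nu_{\ell_0}(\det M)=1$. At $p$, take $v$ close to the last vector of the dual of an orthogonal basis.

Let $D'$ be the prime-to-$p$ part of $D(M)$, and let $a=\max(1,a_n)$. Let $H_x$ be the lifts of the $h_x$ given by (A1). For $\gamma\in\Gamma(p^a)$, the Weil representation expresses $H_x|\gamma$ as an $\OO$-combination of the $H_{x'}$ with $x'\in x+D'$.

\emph{Step 1: $h_x=0$ for $x\notin D'$, and all exponents lie in $p^{a_n}\Z_{(p)}$.} Suppose that $e>0$ occurs in $h_x$, and let $(b_i)$ be the type of the corresponding $T$. Comparing minors gives $b_1+\dots+b_i\le a_1+\dots+a_i$ for $i<n$. Minimality forces $b_i=a_i$ for $i<n$, and then $\nu_p(e)=b_n\ge a_n$. Moreover $\det M$ has minimal valuation among the minors of size $n-1$ of $2T$. Cramer's rule gives $x\in M\otimes\Z_{(p)}$, that is, $x\in D'$.

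So $h_x$ is constant for $x\notin D'$. It is zero if $x$ has a nonzero $\ell_0$-component, because then $Q(x)\notin\Z$. If this component is zero, take $y\in D(M)$ of order $\ell_0$. Choose $\gamma$ congruent to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ mod $\ell_0$ and to $1$ modulo the rest of the level. Then $H_{x+y}|\gamma$ is a combination of the $H_{x+iy}$, $i\bmod\ell_0$, with unit coefficients. It is divisible by $p$ by (Q), and so are the terms with $i\ne0$. Hence $h_x=0$.

\emph{Step 2: the $h_x$ span an $SL_2(\Z)$-stable subspace of $W_\kappa$, where $\kappa=k-w(M)$.} Let $M_0\subset M$ have index prime to $p$ and an orthogonal basis. For $x\in D'$ apply (A2) to $C=x+(M^\sharp\cap M_0[1/p])$. By Step 1 the series there is $h_x\sum_{y\in x+M_0}q^{Q(y)}$. Lemma \ref{diag} shows that $h_x$ is the reduction of some $H'_x\in\mathcal M_\kappa$.

For a suitable $m\ge0$, the forms $H_x'(\vartheta^1_A)^m$ and $H_x$ have the same weight and are congruent. By (Q), $H'_x|\gamma\equiv H_x|\gamma$ for $\gamma\in\Gamma(p^a)$. This group maps onto $SL_2(\Z/N\Z)$ whenever $p\nmid N$, and Step 2 follows.

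\emph{Step 3.} Some $h_x$ is not constant. Lemma \ref{katz} gives $\kappa=p^{a_n}\lambda+r(p-1)$ with $\lambda\ge\frac12$, which is the formula for $k$.

Now let $k=w(L)$, so that $\kappa=p^{a_n}/2$. By the same lemma, the $p^{a_n}$-th roots of the elements of our subspace form a stable subspace $U\subset W_{1/2}$. Its $p$-unit exponents come from the lattices of type $(a_1,\dots,a_n)$. Since $\det L$ is minimal, the smallest one is $1/(4p^{a_n}Q(v))$. Proposition \ref{least} gives
$$p^{a_n}Q(v)\in\Z.$$
Suppose that a prime $\ell\ne p$ divides $\det L$. Since $n\ge2$, the permitted $v$ are dense among the primitive vectors of $L^\sharp\otimes\Z_\ell$. So $Q$ is integral on $L^\sharp\otimes\Z_\ell$, which therefore equals $L\otimes\Z_\ell$. This is a contradiction.
\end{proof}

\subsection{Proofs of the statements}

\begin{proof}[Proof of Theorem \ref{main}]
If $T>0$ has rank at most $n-d$ over $\F_p$, then $w(T)\ge k(n,d)$. Equality holds only for the type $(0,\dots,0,1,\dots,1)$ with $d$ ones. So Proposition \ref{key} gives (i).

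For (ii), consider the admissible series
$$\Phi=F-\sum_{L\in\G(n,d)}a(L)\,\vartheta_L^n/\#\Aut(L).$$
It is supported on matrices of rank at most $n-d$ over $\F_p$, and its coefficients vanish on $\G(n,d)$. If it were not singular, the lattice in Proposition \ref{key} would satisfy $w=k$ and have $p$-power determinant. It would then belong to $\G(n,d)$, which is impossible. So $\Phi$ is singular, and this is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{basis}]
Since $p>n+1$, we have $p\nmid\#\Aut(L)$. The difference of the two sides is singular. After multiplying the theta series by $(\vartheta_A^n)^d\equiv1$, it is the reduction of a form of weight $k$ for $\Gamma_0^n(p)$. If it is nonzero, let $r<n$ be the largest rank of a matrix in its support. The weight congruence for mod $p$ singular forms \cite{BK1} gives $r\equiv2k\equiv n\bmod(p-1)$; for $r=0$ this is Serre's congruence for elliptic forms. This is impossible, as $0<n-r<p-1$.

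The coefficients at the $L\in\G(n,d)$ show that the $\vartheta^n_L$ are linearly independent mod $p$. The rest follows from (\ref{milg}) and Theorem \ref{lift}.
\end{proof}

\begin{Rem}
The weight in Theorem \ref{harm} is optimal whenever $\vartheta^n_{L,\det}\not\equiv0$. All its coefficients are multiples of the one at $L$, which is therefore nonzero mod $p$. A congruent level one form has odd weight, whereas $w(L)$ is even. So $j\ge2$ in Proposition \ref{key}.
\end{Rem}

\section{Forms of weight one half}\label{half}

It remains to prove Proposition \ref{least}. In characteristic zero it would follow from the theorem of Serre and Stark \cite{SS}. We obtain the necessary substitute from logarithmic derivatives of Borcherds products, a source of congruences used by Bruinier and Ono \cite{BO}. The representation-theoretic viewpoint is that of Deligne's appendix to \cite{SS}. We write $g=\sum c_g(e)q^e$.

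\subsection{Periodicity}

\begin{Lem}\label{prod}
Let $N>4$ be even and prime to $p$, let $\zeta=\exp(2\pi i/N)$, and let
$$\Psi=q^\rho\prod_{r\ge1}\prod_{j\bmod N}(1-\zeta^jq^r)^{c(j,r)},\qquad c(j,r)\in\Z.$$
Suppose that $\Psi^h$ is a modular function for $\Gamma_1(N)$ whose zeros and poles in $\mathbb H_1$ are CM points and have orders divisible by $ph$. Then, for $r$ prime to $Np$, $C(r)=\sum_jc(j,r)\zeta^j\bmod p$ depends only on $r\bmod N$.
\end{Lem}

\begin{proof}
Let $R=\Z[\zeta]$ and $K=\Q(\zeta)$. Let $X$ be the smooth model of $X_1(N)$ over $\Z[1/N]$ in which $\infty$ is rational. Let $\mathcal D$ be the group of $\Q$-divisors $D=\frac1u\mathrm{div}f$, with $u\geq 1$ and $f\in K(X)^\times$, whose noncuspidal part is integral and supported on CM points. Let $\mathcal D_0$ be the subgroup of principal divisors. Write $\frac1u\,q\frac d{dq}\log f=\sum A_D(m)q^m$.

Normalize $f$ to have leading coefficient $1$. There is a monic $B\in\Z[j(\tau)]$ such that $Bf$ and $B/f$ are holomorphic on $\mathbb H_1$. They have bounded denominators and product $B^2$. By Gauss's lemma $f\in R((q))^\times$. In particular $A_D(m)\in R$ for $D\in\mathcal D_0$.

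For $m$ prime to $N$, the Hecke operators $T_m$, the diamond operators $\langle m\rangle$ and the automorphisms $\sigma_m:\zeta\mapsto\zeta^m$ act on $\mathcal D$ and $\mathcal D_0$, and they commute. Put $\delta_m=\langle m\rangle\sigma_m^{-1}$. For a prime $\ell\nmid N$ we have the Eichler--Shimura congruence
$$T_\ell f=(\langle\ell\rangle f)(\ell\tau)\prod_{b\bmod\ell}f\Big(\frac{\tau+b}\ell\Big)\equiv\sigma_\ell f\cdot(\delta_\ell f)^\ell\pmod\ell$$
between normalized expansions. So $D'=(T_\ell-\sigma_\ell-\ell\delta_\ell)D$ reduces to zero at a prime above $\ell$.

The cusps remain distinct under reduction, and CM points do not reduce to cusps. Hence $D'$ has no cuspidal part and is integral. Its class is a $K$-rational torsion point of the Jacobian with trivial reduction. As $\ell$ is odd and unramified in $K$, reduction is injective on torsion \cite[Appendix]{K3}. Thus $D'\in\mathcal D_0$.

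Since $\sigma_\ell\cdot\ell\delta_\ell=\ell\langle\ell\rangle$, the Hecke relations now give $T_m=\sum_{ab=m}b\,\sigma_a\delta_b$ on $\mathcal D/\mathcal D_0$. Therefore
$$A_D(m)=A_{T_mD}(1)\equiv\sum_{ab=m}b\,\sigma_a\big(A_{\delta_bD}(1)\big)\pmod R.$$
For $D=\frac1{ph}\mathrm{div}\Psi^h$ the product gives $pA_D(m)=-\sum_{ab=m}b\,\sigma_a(C(b))$. By induction, $m\big(C(m)+pA_{\delta_mD}(1)\big)\in pR$ for all $m$ prime to $N$. Finally, $\delta_m$ depends only on $m\bmod N$.
\end{proof}

\begin{Lem}\label{per}
Let $g\in W_{1/2}$ have level $N$.

(i) Let $e>0$ be a rational $p$-unit. There are an integer $N'$, composed of the primes occurring in $N$ or $e$, and an even function $\varphi$ on $(\Z/N'\Z)^\times$, such that $c_g(eb^2)=\varphi(b)$ for all $b>0$ prime to $N'p$.

(ii) The $p$-unit exponents of $g$ lie in finitely many square classes.
\end{Lem}

\begin{proof}
We first prove (i) without the evenness. Replace $g$ by the part of $g(\tau/4e)$ with exponents in $\frac14+\Z$, and enlarge $N$ accordingly. So $e=\frac14$. Let $f\in\mathcal M_{1/2}$ be a lift with exponents in $\frac14+\Z$.

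Let $\varrho$ be the Weil representation of the indefinite lattice $\Z^3$ with the form $x_2^2-Nx_1x_3$. The factor belonging to $-Nx_1x_3$ is the permutation representation on $(\Z/N\Z)^2$, in the basis $\frac1N\sum_j\zeta^{-jy}\mathfrak e_{(x/N,j/N)}$. The stabilizer of $(x,y)=(0,1)$ is $\Gamma_1(N)$. So
$$\vec f=\sum_{\gamma\in\Gamma_1(N)\backslash SL_2(\Z)}(f|\gamma)\,\varrho(\gamma)^{-1}\Big(\frac1N\sum_j\zeta^{-j}\mathfrak e_{(0,1/2,j/N)}\Big)$$
is a weakly holomorphic form of type $\varrho$, and $\sum_j\zeta^j\vec f_{(0,1/2,j/N)}=f$. Its coefficients lie in $\OO$, and its principal part is divisible by $p$. The forms of type $\varrho$ have a basis with integer coefficients \cite{McG}, and $\OO$ is flat over $\Z$. Hence $\vec f$ is an $\OO$-combination of forms with integer coefficients and principal part divisible by $p$.

For such a form, let $c(j,r)$ be the coefficient of $q^{r^2/4}$ in the component $(0,r/2,j/N)$. By \cite[Theorem 13.3]{B1}, the product $\Psi$ with these exponents is a meromorphic modular form for $\Gamma_1(2N^2)$. Its multiplier has finite order \cite{B2}. Its zeros and poles in $\mathbb H_1$ are CM points, and their orders are sums of coefficients of the principal part. Dividing by a power of $\eta$ makes the weight zero and changes $C(r)$ by a constant. Lemma \ref{prod} now gives the periodicity.

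For the remaining assertions, rescale $\tau$ so that $g$ is a form on some $\Gamma_1(N)$ and $e=m$ is an integer. The elements of $W_{1/2}$ of this level form a finite-dimensional space. For primes $\ell\equiv\pm1\bmod N$, $\ell\neq p$, the operator $T=T(\ell^2)$ acts on it by
$$c_{Tg}(m)=c_g(\ell^2m)+\ell^{-1}\Big(\frac m\ell\Big)c_g(m)+\ell^{-1}c_g(m/\ell^2)$$
(see \cite{SS}). Let $\varphi_g$ be the periodic function for $e=m$, and let $\ell\nmid m$. Each class mod $N'$ has representatives prime to $\ell$ and representatives divisible by $\ell$. Computing $\varphi_{Tg}(b)$ with both gives
$$\varphi_g(\ell^{-1}b)=\Big(\frac m\ell\Big)\varphi_g(b).$$
Taking $\ell\equiv-1\bmod4mNN'$ shows that $\varphi_g$ is even.

Taking $\ell\equiv1\bmod Np$ gives $c_{Tg}(m)=2(\frac m\ell)c_g(m)$. So nonzero functionals $g\mapsto c_g(m)$, $p\nmid m$, have different systems of eigenvalues if the squarefree parts of the $m$ differ outside $Np$. They are then linearly independent, which proves (ii).
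\end{proof}

\subsection{Proof of Proposition \ref{least}}

We use the following standard facts \cite{Ge}. The action of the metaplectic cover of $SL_2(\Z_{(p)})$ on $W_{1/2}$ extends to commuting smooth actions of the nonsplit double covers $G_\ell$ of $SL_2(\Q_\ell)$, $\ell\ne p$. The unipotent element $n_\ell(x)$ multiplies $c_g(e)$ by $\psi_\ell(ex)$, where $\psi_\ell$ has kernel $\Z_\ell$. For a $p$-unit $t>0$, let $\mathcal T_t$ be the space of series
$$\sum_{x\in\Z_{(p)}}\varphi(x)q^{tx^2},$$
with $\varphi$ an even $\F$-valued Schwartz function on the finite adeles away from $p$. The $G_\ell$ act on $\varphi$ by the Weil representation. The sum $\mathcal T$ of the $\mathcal T_t$ over the square classes is direct.

\emph{Step 1: $W_{1/2}=\mathcal T$.} Let $g\in W_{1/2}$. Choose a finite set $S$ of primes different from $p$ which contains those in the level of $g$ and in the square classes of Lemma \ref{per}(ii). Consider the primes $\ell\notin S\cup\{p\}$ modulo which all primes of $S$ are squares. For these, let $\pi_\ell$ be the projection onto the exponents which are nonresidues mod $\ell$. It is a combination of the $n_\ell(x)$.

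Let $Y$ be the space of forms of level composed of primes in $S$ which are killed by all these $\pi_\ell$. It is stable under $G_\ell$ for $\ell\in S$, and it contains $g$ by Lemma \ref{katz}. By Dirichlet's theorem, each $p$-unit exponent in $Y$ has the form $tb^2$, with $t$ an $S$-unit and $b$ prime to $S$.

For $y\in Y$ and $x_\ell\in\Q_\ell$, put $y'=\prod_{\ell\in S}(1-n_\ell(x_\ell))y$. Its exponents have bounded valuations at $S$, so only finitely many $t$ occur. By Lemma \ref{per}(i), $y'$ agrees with an element of $\mathcal T$ at all $p$-unit exponents. Hence $y'\in\mathcal T$ by Lemma \ref{katz}.

On the other hand, the conjugates of the $n_\ell(x)$ generate $G_\ell$, and the kernel of $G_\ell\to SL_2(\Q_\ell)$ acts by the sign character. So on any nonzero subquotient the images of the $1-n_\ell(x)$ span a nonzero subspace, which is stable under the other groups. Applying this successively for $\ell\in S$ shows that the image of $Y$ in $W_{1/2}/\mathcal T$ must be zero. Thus $g\in\mathcal T$.

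\emph{Step 2.} Project $U$ to $\mathcal T_e$, and regard its elements as functions $\varphi$. Some $\varphi$ has $\varphi(1)\ne0$. Fix $\ell\ne p$ and set all other coordinates equal to $1$. This gives a space $U_\ell$ of functions on $\Q_\ell$. It is stable under multiplication by $\psi_\ell(ex^2)$ and under the Fourier transform for $\psi_\ell(2exy)$.

The diagonal matrices of $\prod_{\ell'\ne p}SL_2(\Z_{\ell'})$ act, up to scalars, by multiplying the argument by unit ideles. So if $U_\ell$ had support at a point of valuation $-j<0$, some $\varphi$ would be nonzero at the rational number $\ell^{-j}$. This would give the exponent $e\ell^{-2j}<e$. Hence $U_\ell$ is supported in $\Z_\ell$.

By Fourier transformation, all functions in $U_\ell$ have the period $1/(2e)$. Apply this at $x=1$ to $\varphi$ and to $\psi_\ell(ex^2)\varphi$. We find
$$e\Big(1+\frac1{2e}\Big)^2-e=1+\frac1{4e}\in\Z_\ell.$$
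This holds for all $\ell\ne p$, and $e$ is a $p$-unit. So $1/(4e)\in\Z$.\qed

\section{Degree 2 case}

For $n=2$ and $p\equiv3\bmod4$, the set $\G(2,1)$ has $(h(-p)+1)/2$ elements. Corollary \ref{basis} shows that the lower bound in \cite[Corollary 6.4(i)]{BKN} is exact.

\begin{Cor}
For every prime $p\ge5$,
$$\dim V^{2,1}_{\frac{p+1}2}=\begin{cases}\frac{h(-p)+1}2&\text{if }p\equiv3\bmod4,\\0&\text{if }p\equiv1\bmod4.\end{cases}$$
\end{Cor}

In particular, every level one form of degree $2$ and weight $\frac{p+1}2$ killed by $\Theta^{[2]}$ mod $p$ is congruent to a combination of binary theta series of discriminant $-p$. The congruences for Klingen--Eisenstein series modulo $23$, $31$ and $47$, checked numerically in \cite[\S6.2]{BKN}, are examples.

\end{document}
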